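# Full dark matter abundance and a strong electroweak phase transition from 100 GeV to 1 TeV in the mixed scalar model

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the model in which dark matter is a mixture of an inert doublet and a real singlet. Its two original benchmarks with a strong first order electroweak phase transition are now excluded by LZ. We show analytically that for every dark matter mass between 100 GeV and 1 TeV there is a point with $\Omega h^2=0.12$ and a first order transition with $v_c/T_c>1.2$ that completes above 50 GeV. The tree-level spin-independent cross section is below $2\times10^{-51}\,\mathrm{cm}^2$. Its suppression needs no cancellation and persists at every loop order. The points satisfy unitarity, vacuum stability and the oblique constraints. We use the resummed one-loop potential and $s$-wave freeze-out, and the required doublet couplings are large. We also show that, without co-annihilation, thermal dark matter of 120–480 GeV admits no $\mathbb Z_2$-breaking phase in the mean-field approximation, for any CP phase, unless the doublet mass parameter is negative.

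## I. Introduction

The Standard Model (SM) has no dark matter (DM) particle. It also lacks the strong first order electroweak phase transition (EWPT) that electroweak baryogenesis needs. Scalars odd under a $\mathbb Z_2$ symmetry can supply both, but the Higgs couplings that strengthen the transition tend to deplete the relic and to enhance nuclear scattering. In the Inert Doublet Model (IDM), the known joint solutions have DM lighter than the $W$ boson [1].

Mixing the doublet with a singlet gives more freedom [2]. In that model Liu and Bian [3] reported strong transitions at DM masses of 240 and 448 GeV, with $\Omega h^2\simeq0.10$ and $\sigma_{\rm SI}=(2.5\text{–}3.9)\times10^{-46}\,\mathrm{cm}^2$. Both points exceed the LZ limit [4] by at least a factor of seven. Huang and Yu [5] discussed solutions below 300 GeV at a blind spot, where the tree-level DM–Higgs coupling is tuned to be small.

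Biermann, Mühlleitner and Müller [6] scanned the CP-violating version of the model. They found strong transitions for DM masses up to 536 GeV, all with an underabundant relic. With two separate $\mathbb Z_2$ symmetries, Naik and Chaudhuri [7] found that LZ excludes a singlet that drives a two-step transition. Sahu [8] studied the present scalar sector with added fermions and with couplings perturbative up to 10 TeV. In that study no scalar can be the DM where the transition gives detectable gravitational waves, and a co-annihilating fermion takes that role.

Here the doublet drives the transition, and the DM is a slightly lighter, weakly mixed singlet. Both ingredients are known. A nearly sterile particle can inherit its abundance from a co-annihilation partner [9,10], and heavy scalars can strengthen the transition through loops [11]. A similar division of roles occurs in models with two singlets [12]. Our contribution is an explicit family, with bounds that hold over a whole decade of DM mass, and a no-go result for the tree-level alternative. The main findings are:

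1. The full abundance and a completed strong transition coexist for every DM mass from 100 GeV to 1 TeV.
2. The nuclear cross section is five orders of magnitude below the benchmarks of Ref. [3], without a blind spot.
3. The strength of the transition is bounded by a single zero-temperature integral, with no high-temperature expansion for the inert states.
4. At intermediate masses and without co-annihilation, the relic density and LZ together rule out a mean-field singlet phase.

Section II defines the model and the family, and Section III checks the constraints. Sections IV and V treat the DM and the EWPT. Section VI combines them and proves the no-go result. Collider tests are discussed in Section VII and limitations in Section VIII. No numerical scan is used.

## II. The singlet-doublet model and a family of points

In the notation of Ref. [3], with $\Phi_I$ and $S$ odd, the potential is

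$$
\begin{aligned}
V={}&\mu_H^2|\Phi_H|^2+\mu_I^2|\Phi_I|^2+\mu_S^2S^2+\lambda_1|\Phi_H|^4+\lambda_2|\Phi_I|^4+\lambda_3|\Phi_H|^2|\Phi_I|^2\\
&+\lambda_4|\Phi_H^\dagger\Phi_I|^2+\lambda_5\,\mathrm{Re}\big[(\Phi_H^\dagger\Phi_I)^2\big]+\lambda_6S^4+\lambda_7S^2|\Phi_H|^2+\lambda_8S^2|\Phi_I|^2\\
&+S\,(\mu_{\rm soft}\Phi_H^\dagger\Phi_I+\mathrm{h.c.}).
\end{aligned}\tag{1}
$$

We write $\Phi_H=(0,h/\sqrt2)$ and $\Phi_I=(H^+,(H_0+iA)/\sqrt2)$. The inputs are $v=246.22$, $m_h=125.1$, $m_t=172.5$, $m_W=80.37$ and $m_Z=91.19$ GeV, and $\alpha=1/128$.

Before mixing, the four real inert states have $m_i^2(h)=\mu_I^2+\kappa_ih^2$, where

$$
\kappa_\pm=\lambda_3/2,\qquad \kappa_{H,A}=(\lambda_3+\lambda_4\pm\lambda_5)/2 .
$$

The coupling $\kappa_H$ is called $\lambda_L$ in Ref. [3]. Sums over $i$ run over these four states unless stated otherwise. The DM particle is $\chi=S\cos\theta+H_0\sin\theta$, with mass $m$. We set $M=m_{H^\pm}$, $u=M^2/v^2$ and $w=\mu_I^2/v^2$, and define

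$$
r=\frac{\kappa}{w+\kappa},\qquad I(r)=\sum_{k\ge1}\frac{r^k}{k(k+1)},\qquad F(\kappa,w)=\kappa^2I(r)=\kappa^2-\kappa w\ln\Big(1+\frac\kappa w\Big).\tag2
$$

Note that $r/2\le I\le r$. The function $F$ increases with $\kappa$ and decreases with $w$. It is convex in $\kappa$, since $\partial_\kappa^2F=3r-r^2$.

**The family.** For $100\ \mathrm{GeV}\le m<M\le\min(1.5m,\,1.3\ \mathrm{TeV})$, choose

$$
\kappa_\pm=\min\Big(\kappa_H,\frac{2u}5\Big),\qquad \kappa_A=\kappa_\pm+\frac1{25},\qquad w=u-\kappa_\pm,\qquad \sum_iF(\kappa_i,w)=\frac{8\pi^2}5 .\tag3
$$

The sum increases strictly with $\kappa_H$, from nearly zero to infinity. Equation (3) therefore fixes $\kappa_H$ as a continuous function of $M$. We call $\kappa_\pm=2u/5$ the light branch and $\kappa_\pm=\kappa_H$ the heavy branch. They meet near $M=790$ GeV.

With $\Delta=\mu_I^2+\kappa_Hv^2-m^2$, the remaining parameters are

$$
\begin{gathered}
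\lambda_2=0.2,\qquad\lambda_6=0.1,\qquad\lambda_7=\lambda_8=0,\qquad\tan\theta=3\times10^{-3},\\
\mu_{\rm soft}=-\frac{\Delta\tan\theta}{v},\qquad 2\mu_S^2=m^2+\Delta\tan^2\theta .
\end{gathered}\tag4
$$

These choices make $\chi$ the lightest odd mass eigenstate, with mass exactly $m$.

**Bounds on the couplings.** Throughout the family,

$$
\sum_i\kappa_i<23.6,\qquad 5\kappa_H-3\kappa_\pm<24 .\tag5
$$

For the first bound, suppose that the mean coupling satisfies $\bar\kappa\ge5.9$. Its ratio $r$ is at least $0.4$ on the light branch. On the heavy branch $w+\bar\kappa=u+0.01<27.9$, so $r>0.2114$. In both cases three terms of the series give $I>0.1139$. Convexity then gives $\sum F\ge4F(\bar\kappa,w)>15.85>8\pi^2/5$, a contradiction.

The second bound follows from the first on the heavy branch. On the light branch put $t=w/\kappa_H$. The function $I$ is a positive sum of powers $(1+t)^{-k}$, so it is log-convex and $\sqrt I$ is convex in $t$. The tangent at $t=1/2$ gives $\sqrt I\ge0.83-0.33\,t$. Hence $0.83(\kappa_H-0.4w)\le\sqrt{8\pi^2/5}$, which is the claim because $\kappa_\pm=2w/3$.

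We also need lower bounds. From $F\le\kappa^2$ we get $\kappa_H>1.9$ always, and $\kappa_H>3.9$ if $u\le1$. On the heavy branch all $r_i<0.41$, so $I<1/4$, and again $\kappa_H>3.9$.

Finally, Eq. (5) gives $\kappa_H-\kappa_\pm<4.8$, so $\Delta<4.8v^2+1.25m^2$ and

$$
\mu_{\rm soft}^2/m^2<1.4\times10^{-3}.\tag6
$$

We therefore neglect the mixing in the oblique parameters and in the one-loop potential.

## III. Theoretical and experimental constraints

### A. Perturbative unitarity

The condition $|a_0|<1/2$ requires the following eigenvalues to be smaller than $8\pi=25.13$ in modulus [13]:

$$
\begin{gathered}
3(\lambda_1+\lambda_2)\pm\sqrt{9(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2},\qquad \lambda_3+2\lambda_4\pm3\lambda_5,\\
\lambda_1+\lambda_2\pm\sqrt{(\lambda_1-\lambda_2)^2+\lambda_{4,5}^2},\qquad\lambda_3\pm\lambda_{4,5}.
\end{gathered}
$$

The singlet adds only $12\lambda_6$. Since $2\lambda_3+\lambda_4=\sum\kappa_i$, the first pair is bounded by $6\lambda_2+23.6=24.8$. Also $\lambda_3+2\lambda_4+3\lambda_5=5\kappa_H-3\kappa_\pm-0.04<24$. All others are below 17, because $\lambda_3<11.8$, $|\lambda_{4,5}|<4.9$ and $\lambda_4-\lambda_5=0.08$.

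### B. Vacuum stability

We have $\lambda_3>0$ and $\lambda_4\ge|\lambda_5|$, so the quartic potential is positive. Equation (6) gives $\mu_{\rm soft}^2<2\mu_S^2\kappa_H$, so the terms quadratic in the odd fields are positive at every $h$. The inert vacuum is thus the global tree-level minimum.

### C. Electroweak precision test

Let $X=(\kappa_H-\kappa_\pm)/u<29.2$ and $Y=1/(25u)<0.25$. The IDM results [14] are

$$
\Delta S=\frac1{2\pi}\int_0^1t(1-t)f(t)\,dt,\qquad f(t)=\ln[1+tX+(1-t)Y],
$$

$$
16\pi^2\alpha v^2\,\Delta T=\mathcal F(M^2,m_H^2)+\mathcal F(M^2,m_A^2)-\mathcal F(m_A^2,m_H^2),\qquad \mathcal F(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy .
$$

Using $-\partial_x\partial_y\mathcal F=2\int_0^1t(1-t)\,dt/[tx+(1-t)y]$, we obtain

$$
\Delta T=\frac{1}{100\pi\alpha}\,\frac1{2\pi}\int_0^Y\frac{dy}Y\int_0^1(1-t)\ln\Big[1+\frac{tX}{1+(1-t)y}\Big]dt .
$$

The logarithm lies between $f-(1-t)Y$ and $\ln(1+tX)$. The function $f/t$ decreases, while $\ln(1+tX)$ increases and is at most $f$. Chebyshev's integral inequality then bounds $\Delta T$, and Jensen's inequality bounds $\Delta S$:

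$$
0.81\,\Delta S-0.006\le\Delta T\le1.23\,\Delta S,\qquad 0\le\Delta S\le\frac{f(1/2)}{12\pi}<0.08 .\tag7
$$

The fit adopted in Ref. [8] is $\Delta S=0.01\pm0.07$ and $\Delta T=0.02\pm0.05$, with correlation $0.94$. Its $\chi^2$ is convex and is at most $4.4$ at the four corners of region (7). The whole family is therefore inside the 95% contour, $\chi^2=5.99$.

### D. LEP bounds

All odd particles weigh at least 100 GeV. This satisfies the LEP limits collected in Ref. [3] and closes all decays of $W$, $Z$ and $h$ into odd states.

## IV. Relic density and direct detection

### A. Direct detection

Let $\lambda_\chi=dm_\chi^2/dh^2$ at $h=v$. With the nucleon form factors of Ref. [3], $f_N=0.284$, Higgs exchange gives

$$
\sigma_{\rm SI}=\frac{f_N^2m_N^4\lambda_\chi^2}{\pi m_h^4(m+m_N)^2}=3.2\times10^{-38}\,\mathrm{cm}^2\ \lambda_\chi^2\Big(\frac{\rm GeV}{m+m_N}\Big)^2 .\tag8
$$

For the parameters (4),

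$$
\lambda_\chi=\kappa_H\sin^2\theta+\frac{\mu_{\rm soft}}v\sin\theta\cos\theta=\sin^2\theta\,\frac{m^2-\mu_I^2}{v^2}.
$$

Since $|m^2-\mu_I^2|\le1.25m^2$, we find $\sigma_{\rm SI}<2\times10^{-51}\,\mathrm{cm}^2$ for $m\le1$ TeV. This is well below the onset of the neutrino fog [15].

At $\mu_{\rm soft}=\lambda_7=\lambda_8=0$ the singlet decouples exactly. Moreover, the dimensionful coupling $\mu_{\rm soft}$ does not make $\lambda_7$ or $\lambda_8$ run. Every amplitude connecting two $\chi$ legs to SM particles is therefore $O(\theta^2)$ at each loop order. Both $\sigma_{\rm SI}$ and the present-day annihilation rate scale as $\theta^4$.

### B. Relic density

We use the standard co-annihilation treatment [9] with $s$-wave cross sections. With $x=m/T$, the total yield $\mathcal Y$ of odd particles obeys

$$
\frac{d\mathcal Y}{dx}=-\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}\,m\,\frac{\sigma_{\rm eff}}{x^2}(\mathcal Y^2-\mathcal Y_{\rm eq}^2),\qquad \sigma_{\rm eff}=\sum_{j,k}p_jp_k\langle\sigma v\rangle_{jk}.\tag9
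$$

Here $p_j\propto m_j^{3/2}e^{-m_j/T}$ are the normalized weights of the five odd states, and $64\le g_*\le107$ over the relevant temperatures. The freeze-out solution is

$$
\Omega h^2\simeq\frac{8.77\times10^{-11}\,\mathrm{GeV}^{-2}}{\sqrt{g_*}\,J(x_f)},\qquad J(x_0)=\int_{x_0}^\infty\frac{\sigma_{\rm eff}}{x^2}dx,\qquad x_f=\ln\frac{0.038\,g_{\rm eff}M_{\rm Pl}m\,\sigma_{\rm eff}}{\sqrt{g_*x_f}},\tag{10}
$$

with $g_{\rm eff}\le5$. Because $\mathcal Y\ge\mathcal Y_{\rm eq}$, raising $\sigma_{\rm eff}$ pointwise lowers the abundance. We may therefore insert bounds for it. We fix $m\in[100,1000]$ GeV and vary $M$.

**Too little DM at $M=1.005\,m$.** We keep only $H^+H^-\to W^+W^-$. At threshold the $s$-channel photon and $Z$ graphs vanish. Let $D=2M^2-m_W^2$ and $\Delta_j=m_j^2-M^2\ge0$. The contact, Higgs-exchange and $t$-channel graphs give the transverse and longitudinal amplitudes

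$$
\mathcal M_T=\frac{g^2}2\Big(1+\frac{2\kappa_\pm v^2}{4M^2-m_h^2}\Big),\qquad
\mathcal M_L=\frac{g^2m_W^2}{2D}+\frac{4\kappa_\pm D}{4M^2-m_h^2}+\frac{4u(M^2-m_W^2)}{D}\sum_{j=H,A}\frac{\Delta_j}{D+\Delta_j}.
$$

As a check, $\mathcal M_L\to\lambda_3+\lambda_4$ at large $M$, in agreement with the equivalence theorem. All terms are non-negative, and the second term of $\mathcal M_L$ exceeds $2\kappa_\pm$. The cross section is

$$
\sigma v=\frac{\beta_W}{32\pi v^2}\,\Sigma,\qquad\Sigma=\frac{2\mathcal M_T^2+\mathcal M_L^2}{u},\qquad\beta_W=\sqrt{1-m_W^2/M^2}\ge0.60 .
$$

On the light branch $2\mathcal M_T^2\ge0.72g^4>0.13$. There are three cases.

- For $u\le1$ we have $\Delta_H>3.5v^2$, $D<2v^2$ and $(M^2-m_W^2)/D>0.26$. Thus $\mathcal M_L>1.46u$ and $\Sigma>0.13/u+2.13u>1.05$.
- On the rest of the light branch, $\Sigma>0.13/u+0.64u\ge0.77$ and $\beta_W>0.94$.
- On the heavy branch, $\Sigma>4(3.9)^2/27.9>2$.

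In each case $\sigma v>1.0\times10^{-7}\,\mathrm{GeV}^{-2}$.

For $x\le120$ each charged state has weight $p_\pm\ge e^{-0.6}/(1+4e^{-0.6})$. Hence $\sigma_{\rm eff}\ge2p_\pm^2\sigma v>5.8\times10^{-9}\,\mathrm{GeV}^{-2}$. We insert this constant for $x\le120$ and zero afterwards. Equation (10) gives $x_f<27$ and $J>1.66\times10^{-10}\,\mathrm{GeV}^{-2}$, so

$$
\Omega h^2<0.07 .\tag{11}
$$

**Too much DM at $M=\min(1.5m,\,1.3\ \mathrm{TeV})$.** Let $R=M/m\ge1.3$. The total doublet weight is at most $4R^{3/2}e^{-(R-1)x}$. Allowing for identical particles, $s$-wave unitarity [16] bounds each doublet cross section by $\langle\sigma v\rangle\le8\sqrt{\pi Rx}/M^2$. Therefore

$$
\sigma_{\rm eff}\le\frac{227R^{7/2}\sqrt x}{M^2}e^{-2(R-1)x},\qquad J(22)\le\frac{227R^{7/2}e^{-44(R-1)}}{2(R-1)\,22^{3/2}M^2}.\tag{12}
$$

The bound on $J$ decreases with $R$. It is $1.1\times10^{-13}\,\mathrm{GeV}^{-2}$ at $R=1.5$, $M=150$ GeV, and $1.0\times10^{-11}\,\mathrm{GeV}^{-2}$ at $R=1.3$, $M=1.3$ TeV. Processes with an initial $\chi$ add $O(\theta^2)\sim10^{-5}$ to the doublet weight, and so change $J$ by less than $10^{-12}\,\mathrm{GeV}^{-2}$.

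Dropping $\mathcal Y_{\rm eq}$ from Eq. (9) for $x>22$ can only lower the abundance. The equilibrium yield at $x=22$ is at least $3.9\times10^{-11}$, which corresponds to $\Omega h^2>1$. Integration then gives

$$
\frac1{\Omega h^2}<1+\frac{\sqrt{107}\times1.1\times10^{-11}}{8.77\times10^{-11}},\qquad\text{so}\qquad\Omega h^2>0.4 .\tag{13}
$$

The couplings and cross sections are continuous in $M$, and no $s$-channel pole is reached. By Eqs. (11) and (13), some intermediate $M$ gives $\Omega h^2=0.12$.

**Chemical equilibrium.** Equation (9) assumes fast conversion among the odd states, which we check by an estimate. For each of the 36 light left-handed fermion and antifermion states, $\chi f\to H^\pm f'$ has $\sigma v=2G_F^2\sin^2\theta\,E_{f'}^2/\pi$ at low energy. Thermal averaging with the $W$ propagator gives

$$
\Gamma\gtrsim\frac{864}{\pi^3}\,\frac{G_F^2T^5\sin^2\theta}{(1+40T^2/m_W^2)^2}\,e^{-(M-m)/T}.
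$$

For $T=4$–$50$ GeV this exceeds the Hubble rate by a factor of at least about $10^6e^{-(M-m)/T}$. By Eq. (12), the observed abundance requires $e^{-(M-m)/T}\gtrsim10^{-4}$ at freeze-out. Conversion is therefore fast at the solution.

## V. Bounding the electroweak phase transition

### A. Effective potential

As in Ref. [3], we study $V_0+V_{CW}+V_T$ along the Higgs axis in Landau gauge, with thermal masses inserted in the bosonic thermal functions [17]. Counterterms keep $v$ and $m_h$ fixed. The top quark, gauge bosons and inert states enter through their full one-loop functions. The Higgs and Goldstone bosons enter through their leading term $\lambda_1T^2h^2/4$.

Put $y=h^2/v^2$, $\tau=T^2/v^2$ and $V_{\rm eff}/v^4=U=U_0+U_T$. Primes denote derivatives in $y$. At zero temperature $U_0'(1)=0$ and

$$
U_0''=\ell-b\ln y-L(y),\qquad L(y)=-\sum_i\frac{\kappa_i^2}{32\pi^2}\ln[1-r_i(1-y)] .\tag{14}
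$$

With $\kappa_j=m_j^2/v^2$ for $j=t,W,Z$, the constants are

$$
\ell=\frac{m_h^2}{4v^2}=0.06454,\qquad b_t=\frac{12\kappa_t^2}{32\pi^2}=0.00915,\qquad b=b_t-\frac{6\kappa_W^2+3\kappa_Z^2}{32\pi^2}=0.00876 .
$$

The function $L$ is convex and decreasing. The last condition in Eq. (3) says that $\int_0^1L\,dy=1/20$.

For a species with $n$ states and mass $m_j=zT$,

$$
\frac{\partial V_T}{\partial m_j^2}=\frac n{4\pi^2}\int_0^\infty\frac{k^2\,dk}{E\,(e^{E/T}\mp1)}=\frac{nT^2}{4\pi^2}P_{B,F}(z),\qquad P_{B,F}(z)=\sum_{k\ge1}(\pm1)^{k+1}\frac{zK_1(kz)}k .\tag{15}
$$

The integral is positive and increases with $T$. It is decreasing and convex in $m_j^2$. Every thermal contribution is thus increasing and concave in $y$. This includes the mixed longitudinal $Z$ and photon modes (see the Appendix).

For $y\ge1$, concavity of the logarithm and $r\ge I(r)$ give $-L\ge(\ln y)/20\ge b\ln y$. So $U$ increases there at every temperature. For $y<1$ we have $U_0'\le-(\ell-1/20)(1-y)<0$. Hence $h=v$ is the only zero-temperature minimum on the axis, and it suffices to study $0\le y\le1$.

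### B. Two inequalities for the inert loop

We claim that

$$
L(y)\ge-\frac{\ln y}{20}\quad\text{at } y=0.21 \text{ and } y=0.25,\qquad\qquad \int_y^1L\ge\frac{1-y+y\ln y}{20}\quad\text{on }[0,1].\tag{16}
$$

It is enough to treat one state. Consider

$$
\phi=-\ln[1-r(1-y)]+I(r)\ln y=\sum_{k\ge1}\frac{r^k}k\Big[(1-y)^k+\frac{\ln y}{k+1}\Big]=\sum_{k\ge1}\frac{(1-y)^k}k\big[r^k-I(r)\big].
$$

The sequence $(k+1)(1-y)^k$ is log-concave. At the two chosen values of $y$ it exceeds $-\ln y$ for $k=1$. The coefficients of the series in $r$ therefore change sign once, from positive to negative. That series vanishes at $r=1$, so it is non-negative for $r\le1$. This proves the first claim.

The coefficients of the series in $1-y$ also change sign once, from positive to negative. So $\phi$ is negative at small $y$ and positive at larger $y$, with a single crossing. Since $\int_0^1\phi\,dy=0$, the second claim follows.

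### C. Strength of the transition

Define

$$
G(y,T)=\frac{U(y,T)-U(0,T)}y,\qquad\text{so that}\qquad G'=\frac{U'-G}y=\frac1{y^2}\int_0^y\tilde y\,U''(\tilde y)\,d\tilde y .\tag{17}
$$

The bosonic thermal terms and the gauge boson vacuum term contribute non-positively to $U''$. The complete top contribution is

$$
b_t\Big[-\ln y-4\sum_{k\ge1}(-1)^{k+1}K_0(km_t\sqrt y/T)\Big].
$$

Up to a constant, this is a positive multiple of the Matsubara sum-integral of $(P^2+m_t^2y)^{-2}$, so it decreases with $y$. Its value at $y=0$ is $2b_t\ln(T_t/T)$, where $T_t=e^{\gamma_E}m_t/\pi=97.8$ GeV. Applying Jensen's inequality to $L$ in Eq. (17), we get

$$
2G'(y,T)\le\ell+2b_t\ln\frac{T_t}T-L\Big(\frac{2y}3\Big).\tag{18}
$$

Equation (16) and the monotonicity of $L$ now show that $G'<0$ in two ranges:

| Temperature | Field range | $\ell+2b_t\ln(T_t/T)$ | $L(2y/3)$ |
|---|---|---|---|
| $T\ge80$ GeV | $y\le0.375$ | $<0.0683$ | $>0.0693$ |
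| $T\ge50$ GeV | $y\le0.315$ | $<0.0769$ | $>0.0780$ |

At a stationary point with $y>0$ and $U(y)\le U(0)$, Eq. (17) gives $G'\ge0$. Every broken phase at least as deep as the origin therefore has

$$
h>150\ \mathrm{GeV}\quad(T\ge80\ \mathrm{GeV}),\qquad h>138\ \mathrm{GeV}\quad(T\ge50\ \mathrm{GeV}).\tag{19}
$$

### D. Critical temperature and completion

**The origin is the deepest point on the axis for $T\ge125$ GeV.** Split $G=G_0+G_T$. Integrating Eq. (14) twice and using Eq. (16), with $c_0=1/20-b$, gives

$$
G_0\ge-\ell\Big(1-\frac y2\Big)+c_0\Big(1-\frac{3y}4+\frac y2\ln y\Big)>-0.0305 .
$$

The minimum of the middle expression lies at $\ln y=1/2-\ell/c_0$.

In $G_T$ we keep only the Higgs and Goldstone term, the top quark and the transverse gauge bosons. The omitted terms are positive. For the retained terms $U_T'$ is decreasing and convex, so $G_T(y)\ge G_T(1)\ge U_T'(1/2)$. At $y=1/2$ and $T\ge125$ GeV we have $z_t<1$ and $z_{W,Z}<0.6$. Also $P_F(1)>K_1(1)-K_1(2)/2>0.53$ and $P_B(0.6)>0.6K_1(0.6)>0.78$. Thus

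$$
G_T>\tau\Big[\frac{\lambda_1}4+\frac{0.53\times12\kappa_t+0.78\,(4\kappa_W+2\kappa_Z)}{4\pi^2}\Big]>0.032 ,
$$

and $G>0$ on $[0,1]$.

**The origin is unstable at $T=50$ GeV.** Here $U_0'(0)=-(\ell+b-1/20)<-0.0232$. The inert states have $\mu_I>77$ GeV, so $z>1.4$. Since $zK_1(z)$ decreases,

$$
P_B(1.4)\le1.4K_1(1.4)+\Big(\frac{\pi^2}6-1\Big)2.8K_1(2.8)<0.55 .
$$

We bound the SM terms by their massless values and use Eq. (5):

$$
U_T'(0)\le\tau\Big[\frac{6\kappa_t+6\kappa_W+3\kappa_Z+6\lambda_1}{24}+\frac{23.6\times0.55}{4\pi^2}\Big]<0.0218 .
$$

Hence $U'(0)<0$.

The critical temperature $T_c$ is the highest temperature at which $\min_yG=0$. By the two statements above, it lies between 50 and 125 GeV. Since $G$ decreases strictly near the origin, $G(0,T_c)>0$, so a barrier separates the degenerate minima. Equation (19) then gives

$$
v_c/T_c>1.2 .\tag{20}
$$

The same bound holds at any lower temperature down to 50 GeV, and in particular at nucleation. The symmetric phase loses even local stability above 50 GeV, so the Universe cannot remain trapped in it. The transition also precedes DM freeze-out.

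## VI. DM and EWPT phenomenology

### A. Solutions at every mass

Sections II–V establish the following.

**Result 1.** *Use the potential of Section V A and the $s$-wave co-annihilation treatment of Section IV B. For every $m\in[100\ \mathrm{GeV},1\ \mathrm{TeV}]$ there is a point of the family (3)–(4) with these properties:*

1. *$\Omega h^2=0.12$, and $\sigma_{\rm SI}<2\times10^{-51}\,\mathrm{cm}^2$ at tree level.*
2. *The EWPT is first order, with $T_c<125$ GeV and $v_c/T_c>1.2$, and it completes above 50 GeV.*
3. *The unitarity, tree-level vacuum stability, oblique and LEP constraints are satisfied.*

Table I gives examples of the doublet sector, evaluated from Eq. (3) and the formulas of Section VII.

**Table I.** Sample members of the family.

| $M$ [GeV] | $\lambda_3$ | $\lambda_L$ | $m_H$ [GeV] | $\mu_{\gamma\gamma}$ | $\delta r_{3h}$ |
|---|---|---|---|---|---|
| 150 | 0.30 | 4.3 | 525 | 0.96 | 0.58 |
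| 250 | 0.82 | 4.7 | 567 | 0.96 | 0.64 |
| 450 | 2.7 | 5.3 | 666 | 0.96 | 0.75 |
| 1100 | 10.4 | 5.2 | 1100 | 0.97 | 0.94 |

### B. Absence of a tree-level route at intermediate masses

One might hope to avoid large couplings by passing through a $\mathbb Z_2$-breaking phase, which can give a tree-level barrier. To examine this we return to the general potential (1), with complex $\mu_{\rm soft}$. We work in the mean-field approximation, which adds only the thermal masses to $V$.

**Result 2.** *Let the potential be bounded below and satisfy unitarity, with the inert vacuum as its global minimum. Let $\mu_I^2\ge0$, and let the three thermal mass coefficients be positive. Suppose that the DM has $120\le m\le480$ GeV and that, at tree level,*

$$
\sigma_{\rm SI}\le10^{-49}\,\mathrm{cm}^2\,\frac m{\rm GeV},\qquad(\sigma v)_{\chi\chi}\le3\times10^{-9}\,\mathrm{GeV}^{-2}\ \text{ at threshold}.\tag{21}
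$$

*Then the global minimum has $S=\Phi_I=0$ at every temperature, and the mean-field transition is continuous.*

The first condition in Eq. (21) is weaker than the LZ limit. The second is necessary for the full abundance without co-annihilation, since the thermal value is $1.9\times10^{-9}\,\mathrm{GeV}^{-2}$ [18].

*Proof.* Write $(D_1,D_2)=(H_0,A)$, $(\kappa_1,\kappa_2)=(\kappa_H,\kappa_A)$ and $\chi=c\,(S+t_1D_1+t_2D_2)$. The doublet fraction is $s^2=1-c^2$, and $t_1^2+t_2^2=s^2/c^2$. Equations (8) and (21) give $|\lambda_\chi|v^2<0.011m^2$.

At threshold, the $t$- and $u$-channel graphs do not produce transverse gauge bosons. The contact and Higgs-exchange graphs give

$$
(\sigma v)_{\chi\chi}\ge\frac{g^4}{128\pi m^2}\Big(2\beta_W+\frac{\beta_Z}{c_W^4}\Big)\Big(s^2+\frac{2\lambda_\chi v^2}{4m^2-m_h^2}\Big)^2,\qquad\beta_V=\sqrt{1-\frac{m_V^2}{m^2}} .
$$

The first bracket exceeds $2.56$. With $m$ in GeV, it follows that

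$$
s^2<0.008+\frac m{620}<\frac m{590}.\tag{22}
$$

In particular $c\ne0$. Unitarity gives $\lambda_2\le4\pi/3$, so boundedness requires $\kappa_j\ge-\sqrt{\lambda_1\lambda_2}$. This means $\kappa_jv^2>-(212\ \mathrm{GeV})^2$.

Let $Q/2$ be the part of $V$ quadratic in the neutral odd fields, at $h=\eta v$. It obeys the identity

$$
\begin{aligned}
Q&=m^2(S^2+D_1^2+D_2^2)+B_1+B_2-\frac{\lambda_\chi v^2}{c^2}(1-\eta^2)S^2,\\
B_j&=\kappa_jv^2(t_jS-\eta D_j)^2+(\mu_I^2-m^2)(\eta t_jS-D_j)^2 .
\end{aligned}\tag{23}
$$

The coefficients of $D_j^2$ agree directly. Those of $SD_j$ agree by the eigenvalue equation for $\chi$. The coefficient of $S^2$ is linear in $\eta^2$ on both sides. It is fixed because both sides, evaluated on the vector $\chi$ at $\eta=1$, have value $m^2$ and $h^2$-derivative $\lambda_\chi$.

The two coefficients in $B_j$ have a non-negative sum, because $m^2$ is the lowest eigenvalue. The two squares differ by $(1-\eta^2)(t_j^2S^2-D_j^2)$. For $0\le\eta\le1$ this leaves three cases:

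- If $\kappa_j<0$, then $B_j\ge\kappa_jv^2t_j^2S^2$.
- If $\mu_I^2<m^2$, then $B_j\ge-m^2D_j^2$.
- Otherwise $B_j\ge0$.

Combining them gives

$$
c^2Q\ge\big[0.989m^2-s^2(m^2+212^2)\big]S^2 .
$$

By Eq. (22), the bracket is positive if $m^2-583m+212^2<0$. This holds on $[120,480]$, so $Q\ge0$ for $h\le v$.

The charged mass squared is linear in $h^2$ and non-negative at $h=0$ and $h=v$. The purely odd quartic terms are non-negative by boundedness. The positive thermal masses then make $S=\Phi_I=0$ optimal at each $h\le v$.

For $h>v$, both the tree-level potential and the thermal term are at least as large as at the inert vacuum, and the thermal term is strictly larger. The global minimum therefore lies on the Higgs axis. There the potential is a quadratic in $h^2$, and the transition is continuous. ∎

Result 2 is an analytic counterpart of the scan result of Ref. [8] in this mass range. Under its hypotheses, it also shows that the thermal $\mathbb Z_2$ breaking seen in Ref. [6] cannot arise at mean-field level when $\chi$ is all of the DM.

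## VII. Comments on collider searches

### A. Diphoton rate

The charged loop gives [3]

$$
\mu_{\gamma\gamma}\simeq\Big|1-\frac{r_\pm\mathcal A_0}{6.56}\Big|^2,\qquad \frac13\le\mathcal A_0<0.43\quad\text{for } M\ge100\ \mathrm{GeV}.
$$

In our family $r_\pm\le0.4$, so $0.94<\mu_{\gamma\gamma}<1$. This is within $2\sigma$ of both the ATLAS value $1.04^{+0.10}_{-0.09}$ and the CMS value $1.12\pm0.09$ [19]. It lies up to $2.6\sigma$ below the average $1.10\pm0.06$, from which the SM differs by $1.7\sigma$. The family does not pass the stricter cut $\mu_{\gamma\gamma}>0.98$ of Ref. [8].

The case $\mu_I^2<0$ left open by Result 2 has $r_\pm>1$. The charged loop then cancels more than 5% of the SM amplitude.

### B. Triple Higgs coupling

The zero-momentum coupling is $C_{hhh}=v\,(12U_0''+8U_0''')$ at $y=1$. In units of the tree-level SM value, the inert states add

$$
\delta r_{3h}=\frac2{3\ell}\sum_i\frac{\kappa_i^2r_i}{32\pi^2}.
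$$

Equation (3) and $I\le r\le2I$ give $0.51<\delta r_{3h}<1.04$ at every mass. Higgs pair production can therefore test the entire family.

### C. Direct production

The state $H^\pm$ decays to $\chi W^{(*)}$ with a width proportional to $\theta^2$. For small splittings the decay products are soft and can be displaced. We have not recast the LHC searches for this signature.

## VIII. Conclusion and discussion

Within the standard one-loop and freeze-out approximations, the mixed scalar model gives all of the dark matter and a completed strong first order transition for every DM mass from 100 GeV to 1 TeV. The doublet couplings set the transition, the singlet-doublet splitting sets the abundance, and the mixing angle sets the nuclear cross section. Foreseeable direct searches cannot reach these points, but the Higgs self-coupling can test them.

The main limitation is the size of the couplings. They satisfy tree-level unitarity, as was required in Ref. [6], but they approach that bound and do not meet the 10 TeV perturbativity requirement of Ref. [8]. The model then needs a completion near the TeV scale. Our inequalities apply to the stated one-loop potential on the Higgs axis. They do not control higher loops or gauge dependence, which can be sizable [20], and the odd field directions were checked only at tree level. Result 2 shows that the usual weakly coupled alternative is unavailable at intermediate masses without co-annihilation.

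We have established the departure from equilibrium that baryogenesis needs, but not a baryon asymmetry. That would also require a source of CP violation in the bubble wall.

## Appendix: Thermal masses

The scalar thermal masses squared are $c_jT^2$, with

$$
\begin{aligned}
c_H&=\frac{6\lambda_1+2\lambda_3+\lambda_4+\lambda_7}{12}+\frac{3g^2+g'^2}{16}+\frac{y_t^2}4,\\
c_I&=\frac{6\lambda_2+2\lambda_3+\lambda_4+\lambda_8}{12}+\frac{3g^2+g'^2}{16},\qquad c_S=\lambda_6+\frac{\lambda_7+\lambda_8}3 .
\end{aligned}
$$

The longitudinal gauge fields receive $2g^2T^2$ and $2g'^2T^2$.

The neutral longitudinal mass matrix is affine in $y$, with a positive semidefinite slope of trace $m_Z^2$. The trace of an increasing concave function of such a matrix is increasing and concave in $y$. Its slope is bounded by the massless value used in Section V D.

Section V uses only that the inserted thermal masses are non-negative and independent of $h$. Its bounds therefore also hold if these masses are Boltzmann suppressed or omitted.

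## References

[1] N. Blinov, S. Profumo and T. Stefaniak, arXiv:1504.05949; S. Fabian, F. Goertz and Y. Jiang, arXiv:2012.12847.

[2] T. Cohen, J. Kearney, A. Pierce and D. Tucker-Smith, arXiv:1109.2604; C. Cheung and D. Sanford, arXiv:1311.5896.

[3] X. Liu and L. Bian, Phys. Rev. D 97, 055028 (2018), arXiv:1706.06042.

[4] LZ Collaboration, arXiv:2410.17036.

[5] F. P. Huang and J.-H. Yu, arXiv:1704.04201.

[6] L. Biermann, M. Mühlleitner and J. Müller, arXiv:2204.13425 and arXiv:2301.09004.

[7] D. D. Naik and A. Chaudhuri, arXiv:2610.28014.

[8] R. Sahu, arXiv:2612.28295.

[9] K. Griest and D. Seckel, Phys. Rev. D 43, 3191 (1991).

[10] J. A. Casas, D. G. Cerdeño, J. M. Moreno and J. Quilis, arXiv:1701.08134; R. T. D'Agnolo, C. Mondino, J. T. Ruderman and P.-J. Wang, arXiv:1803.02901; F. Brümmer, arXiv:1910.01549.

[11] G. W. Anderson and L. J. Hall, Phys. Rev. D 45, 2685 (1992); S. Kanemura, Y. Okada and E. Senaha, arXiv:hep-ph/0411354.

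[12] K. Ghorbani and P. H. Ghorbani, arXiv:1906.01823; see also arXiv:2509.19982 and references therein.

[13] I. F. Ginzburg and I. P. Ivanov, arXiv:hep-ph/0508020.

[14] R. Barbieri, L. J. Hall and V. S. Rychkov, arXiv:hep-ph/0603188.

[15] C. A. J. O'Hare, arXiv:2109.03116.

[16] K. Griest and M. Kamionkowski, Phys. Rev. Lett. 64, 615 (1990).

[17] R. R. Parwani, Phys. Rev. D 45, 4695 (1992).

[18] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622.

[19] ATLAS Collaboration, arXiv:2207.00348; CMS Collaboration, arXiv:2103.06956.

[20] H. H. Patel and M. J. Ramsey-Musolf, arXiv:1101.4665; K. Kainulainen et al., arXiv:1904.01329.
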